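\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\aux}{\mathsf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\cs}{\mathrm{cs}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
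\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Classification of characteristic classes]{Courant cohomology, Poisson cohomology, graphs, and the classification of characteristic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all characteristic classes of Courant algebroids that are given by polynomial local formulas valid in every dimension, possibly involving auxiliary connections and metrics. They are freely generated by the canonical $3$-class and two series of Pontryagin classes, over an algebra of Casimir functions indexed by trivalent graphs. In particular, the secondary classes of Cueca and Mehta vanish, and no other formula can take their place. The same method computes universal Poisson cohomology: it is freely generated by the classical classes and the cohomology of Kontsevich's graph complex.
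\end{abstract}

\maketitle

\section{Introduction}

Poisson manifolds and Courant algebroids \cite{lwx} belong to a single family. By the work of \v{S}evera and Roytenberg \cite{roytenberg}, they are the symplectic dg-manifolds of degree $1$ and $2$. Each carries a cochain complex, which computes Poisson cohomology in the first case and standard cohomology in the second. These cohomologies are hard to calculate, so it is useful to have classes that exist for every such structure.

Several are known. A Poisson manifold has Pontryagin classes, a modular class, and the higher secondary classes of Fernandes \cite{fernandes}. In addition, Kontsevich \cite{kontsevich:conjecture} attached a Poisson cocycle to each cocycle in his graph complex. A Courant algebroid has a canonical class of degree $3$, generalizing those of Cartan and \v{S}evera \cite{csx}, and a modular class \cite{sx}, which turns out to be zero \cite{grabowski, cm}. Cueca and Mehta \cite{cm} developed Chern--Weil theory in the standard complex and used it to define secondary classes in degrees $4k-3$. They expected these to detect the absence of an invariant positive definite metric. One would like to know which of these classes are nontrivial and whether there are others. In Riemannian geometry, the corresponding question is answered by the theorem of Gilkey \cite{gilkey, abp}.

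Our first main result answers it for Courant algebroids (Theorem \ref{thm:courant}). We consider every cocycle given by a polynomial formula, independent of the dimension, in the jets of the Courant algebroid and of auxiliary connections and metrics. No bound is placed on the order or the weight of the formula. We show that the cohomology of such formulas is freely generated by the canonical $3$-class and two series of Pontryagin classes, over an algebra of Casimir functions indexed by trivalent graphs. Each nonzero class is detected by an actual Courant algebroid. There are no classes in degrees congruent to $1$ or $2$ modulo $4$. In particular the secondary classes of \cite{cm} are zero, a fact which also has a short direct proof (Proposition \ref{prop:cm}).

Our second main result is the corresponding classification for Poisson manifolds (Theorem \ref{thm:poisson}). Here the cohomology is freely generated by the Poisson bivector, the Pontryagin and secondary classes, and the cohomology of Kontsevich's graph complex. Thus no nonzero graph class has a universal primitive, and the universal infinitesimal deformations of Poisson structures, modulo rescaling and trivial ones, are parametrized exactly by the Grothendieck--Teichm\"uller Lie algebra. Universal Poisson cocycles have been studied in low orders by direct computation \cite{acg, bbk, bkr}; see \cite{kiselev} for a survey of questions about them. Along the way we prove that every dimension-independent identity satisfied by Poisson structures is a consequence of the Jacobi identity (Corollary \ref{cor:jacobi}).

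The closest earlier results that we know of concern graded objects. Lyakhovich, Mosman, and Sharapov \cite{lms} classified the stable characteristic classes of general dg-manifolds. Willwacher \cite{willwacher:stable} computed the stable cohomology of the graded Lie algebra of polyvector fields. Morand \cite{morand}, following Kontsevich \cite{kontsevich:feynman, kontsevich:conjecture}, constructed graph cocycles for symplectic dg-manifolds of every degree, including Courant algebroids. These results do not bound the cohomology considered here. A formula for Courant algebroids need not make sense for other dg-manifolds, and it only has to be closed modulo the identities that Courant algebroids satisfy. The main difficulty is that those identities are not known explicitly.

We state the results in Section \ref{sec:universal}. In Section \ref{sec:ghosts}, we remove the auxiliary data and arrive at a complex of Gelfand--Fuks type. This step uses standard BRST techniques \cite{bbh}, together with a homotopy obtained by taking the product with a constant structure. Section \ref{sec:diagrams} contains the main argument. A second product construction shows that tensor-valued cohomology classes are purely covariant, and this is enough to control the unknown identities. The classification is completed in Section \ref{sec:classes}, and Section \ref{sec:dirac} contains some remarks on Dirac structures.

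\section{Universal characteristic classes}\label{sec:universal}

\subsection{Symplectic dg-manifolds of degree 1 and 2}

Throughout, $\ell \in \{1,2\}$, and a \emph{structure} is a symplectic dg-manifold $\cM$ of degree $\ell$ with base $M$. It is a Poisson manifold $(M,\pi)$ if $\ell = 1$ and a Courant algebroid $E \to M$ with anchor $\rho$ if $\ell = 2$ \cite{roytenberg}. The algebra of functions $C(\cM)$ has a Poisson bracket of degree $-\ell$ and an element $\theta$ of degree $\ell+1$ with $\{\theta,\theta\} = 0$. The differential is $d_\theta = \{\theta,\cdot\}$. Signs in graded formulas follow the Koszul rule.

A \emph{frame} at a point consists of coordinates centered at that point and, if $\ell = 2$, a local trivialization of $E$ in which the pairing is constant. We write $V = \R^n$ for the model tangent space and $W = W_+ \oplus W_-$ for the model fiber of $E$, split into definite subspaces. If $\ell = 1$, then $W = 0$. A frame gives Darboux coordinates $x^i, \xi^a, p_i$ of degrees $0, 1, \ell$. We write $z$ for any of them and $z^\vee$ for its conjugate.

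The \emph{order} of a monomial is its polynomial degree in all the coordinates, and a subscript $j$ denotes the part of order $j$. The expansion of $\theta$ begins with
\[ \theta_2 = \tfrac12 \pi^{ij}(0) p_i p_j \quad (\ell = 1), \qquad \theta_2 = \rho^i_a(0) \xi^a p_i \quad (\ell = 2). \]
The equation $\{\theta_2,\theta_2\} = 0$ is vacuous for $\ell = 1$, and for $\ell = 2$ it says that $\rho\rho^\top = 0$. Formal functions of degree $\ell$ and order at least $2$ form the Lie algebra of the group $\cG$ of jets of changes of frame. Those of order $2$ form the Lie algebra $\g$ of $G = GL(V) \times O(W)$. Let $K = O(n) \times O(W_+) \times O(W_-) \subset G$, with Lie algebra $\mathfrak{k}$.

We will often take the product with the following constant structure $\cM_0$. For $\ell = 1$, it is the plane with coordinates $s,t$ and $\theta_0 = p_s p_t$. For $\ell = 2$, it is the standard Courant algebroid on the line with coordinate $t$, with $\theta_0 = \xi^0 p_t$, where $\xi^0, \bar\xi^0$ are conjugate null coordinates.

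\subsection{Diagrams and universal cochains}

We say that a tensor index has type $x$, $\xi$, or $p$ if it transforms as $\partial/\partial x^i$, $\partial/\partial \xi^a$, or $\partial/\partial p_i$ does. Thus indices of type $x$ are covariant and those of type $p$ are contravariant.

Let $A$ be a graded-commutative algebra, defined for each $(V,W)$ and generated by the components of some tensors. A \emph{diagram} is a product of generators (\emph{vertices}) in which some pairs of indices of conjugate types are contracted (\emph{edges}). The remaining indices are the \emph{legs}, and a diagram without legs is \emph{closed}. An edge may join two legs, but a loop without vertices is not allowed. For a list $\Lambda$ of legs, $A(\Lambda)$ denotes the span of the diagrams with those legs, modulo the combinations that vanish for all $(V,W)$. In a \emph{$K$-diagram}, the edges may also use the Euclidean metric of $V$ and the separate pairings of $W_\pm$.

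Linear combinations of diagrams are called \emph{stable}. When the number of indices is bounded and $V, W_\pm$ are large, Weyl's invariant theory identifies the stable tensors with the $G$-invariant ones (respectively, the $K$-invariant ones).

The \emph{auxiliary data} $\aux$ on $\cM$ consist of a Riemannian metric $h$ on $M$ and, if $\ell = 2$, an orthogonal splitting $E = E_+ \oplus E_-$ into definite subbundles and a linear connection preserving the pairing. A \emph{normal frame} consists of geodesic normal coordinates and radially parallel orthonormal frames of $E_\pm$ for the induced connections. Normal frames at a point are unique up to $K$. In a normal frame, the jet of $\aux$ is subject only to linear conditions: $h_{ij}x^j = x^i$, the splitting is constant, and the connection forms of $E_\pm$ vanish on the radial vector field. So the space $\cY$ of jets of auxiliary data has the form
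\begin{equation}\label{eq:slice}
\cY = \cG \times_K \cN,
\end{equation}
where $\cN$ is a product of tensor representations of $K$, with the flat data as origin. The passage to a normal frame is given by polynomial formulas that do not depend on the dimension (see \cite{abp}).

\begin{definition}
A \emph{universal cochain} is a linear combination of closed $K$-diagrams whose vertices are $\xi$, $p$, the Taylor coefficients of $\theta$ in a normal frame, and the linear coordinates on $\cN$. It defines an element of $C(\cM)$ for every $(\cM,\aux)$, and two universal cochains are identified if they agree on every $(\cM,\aux)$. Universal cochains form a dg algebra $(\cC, d_\theta)$. The elements of $H(\cC)$ are the \emph{universal characteristic classes}.
\end{definition}

In other words, a universal cochain is obtained by contracting iterated covariant derivatives of the anchor, of the torsion of the bracket, of the splitting, and of the curvatures. Classes defined by such formulas with other auxiliary connections or metrics are included, since those can be taken to be the ones determined by $\aux$.

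\subsection{Examples}

\begin{example}
The element $\theta$ is a universal cocycle. For $\ell = 1$ it is $\pi$. For $\ell = 2$ it corresponds to the $3$-cocycle $T(e_1,e_2,e_3) = \langle [\![e_1,e_2]\!], e_3\rangle$ of \cite{cm}.
\end{example}

\begin{example}
As in \cite{cm}, we write $\ch_k$ for the trace of the $k$th power of a curvature and $\cs_k$ for its transgression. Pulling back the connections on $TM$ and $E_+$ by the anchor gives universal classes $\ch_{2k}(TM)$ and $\ch_{2k}(E_+)$ of degree $4k$. They generate the same algebras as the Pontryagin classes.
\end{example}

\begin{example}\label{ex:secondary}
For $\ell = 1$, the Levi-Civita connection $\nabla$ determines a basic contravariant connection $\nabla_{\pi^\sharp\alpha} X - (\nabla_X \pi^\sharp)\alpha$ on $TM$. Comparing it with a metric one gives classes $\cs_{2k-1}(\pi)$ of degree $4k-3$. These are the secondary classes of \cite{fernandes}, written using power sums. The first is a multiple of the modular class.
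\end{example}

\begin{example}\label{ex:graphs}
Let $\Gamma$ be a graph with $v$ vertices, all at least trivalent, and $e$ edges. Loops and multiple edges are allowed. In a frame, place $\theta$ at each vertex and apply the Poisson tensor of $\cM$, as a bidifferential operator, along each edge. The result $f_\Gamma$ has degree $(\ell+1)v - \ell e$, and its sign is fixed by an orientation of $\Gamma$ \cite{kontsevich:conjecture, morand}.

For $\ell = 2$, the degree is negative unless $\Gamma$ is trivalent, and then $f_\Gamma$ is a function on $M$. We will see that it is a cocycle and does not depend on the frame. Let $\cA \subset \cC$ be the algebra spanned by these functions and $1$.

For $\ell = 1$, an orientation is an ordering of the edges up to even permutations. The connected graphs, graded by $2v-e$ and with the differential given by splitting vertices, form Kontsevich's graph complex $\GC$.
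\end{example}

\begin{prop}\label{prop:cm}
The secondary classes $[\cs_{2k-1}(\nabla^E,\nabla^{E,g})] \in H^{4k-3}(E)$ of \cite{cm} vanish for every Courant algebroid.
\end{prop}
\begin{proof}
Here $\nabla^E$ is an $E$-connection on $E$ that preserves the pairing, and $\nabla^{E,g}$ is its adjoint for a positive definite metric $g$. It is shown in \cite{cm} that the classes do not depend on $g$. Take $g = \langle \sigma\cdot,\cdot\rangle$, where $\sigma = \pm 1$ on $E_\pm$. Then $\nabla^{E,g} = \sigma\nabla^E\sigma$ also preserves the pairing, and so does every connection $\nabla_t$ on the segment joining the two. Hence $\dot\nabla_t$ and $F_{\nabla_t}$ are skew-symmetric, and $\tr(\dot\nabla_t F_{\nabla_t}^{2k-2}) = 0$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:courant}
Let $\ell = 2$.
\begin{enumerate}
\item The algebra $H(\cC)$ is the free graded-commutative $\cA$-algebra generated by $[T]$ and the classes $\ch_{2k}(TM)$, $\ch_{2k}(E_+)$, $k \geq 1$.
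\item An element of $\cA$ is determined by its values on quadratic Lie algebras.
\item Every nonzero element of $H(\cC)$ is nonzero in the standard cohomology of some transitive Courant algebroid.
\end{enumerate}
\end{thm}

Part (2) identifies $\cA$ with the algebra of closed trivalent graphs, modulo the combinations on which all Lie algebra weight systems vanish. Part (1) implies, for instance, that every universal infinitesimal deformation of Courant algebroids is equivalent to a rescaling of $T$ by an element of $\cA$.

\begin{thm}\label{thm:poisson}
Let $\ell = 1$. The algebra $H(\cC)$ is the free graded-commutative algebra generated by $[\pi]$, the classes $\ch_{2k}(TM)$ and $\cs_{2k-1}(\pi)$, $k \geq 1$, and a copy of the graded vector space $H(\GC)$. The class of a graph cocycle $\Gamma$ has a representative that equals $f_\Gamma$ when the metric is flat and the frame is Euclidean.
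\end{thm}

Willwacher \cite{willwacher:grt} proved that, in our grading, $H(\GC)$ vanishes below degree $2$ and $H^2(\GC)$ is the Grothendieck--Teichm\"uller Lie algebra $\mathfrak{grt}_1$ (with its grading by weight). We therefore have the following.

\begin{cor}
For $\ell = 1$, the space $H^1(\cC)$ is spanned by the modular class, and $H^2(\cC) \cong \R[\![\pi]\!]_{1} \oplus \mathfrak{grt}_1$, where $\R[\![\pi]\!]_{1}$ denotes the line spanned by the class of $\pi$.
\end{cor}

\section{Cartan calculus and ghosts}\label{sec:ghosts}

\subsection{Auxiliary fields}

We may enlarge $\cC$ by allowing as vertices the Taylor coefficients of some additional tensor fields $\chi$, even or odd, which are subject to no equations. The operator $d_\theta$ still acts on the resulting cochains.

\begin{lemma}\label{lem:fields}
The universal cochains that are homogeneous of degree $m > 0$ in the fields $\chi$ form an acyclic complex.
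\end{lemma}
\begin{proof}
Let $F$ be such a cochain. Evaluate it on $\cM \times \cM_0$ with the structure $\theta + \lambda\theta_0$, the product of $\aux$ with constant auxiliary data, and the fields $(1+\epsilon t)\chi$. The result $F^{\epsilon,\lambda}$ is polynomial in $\epsilon$ and $\lambda$.

Let $y = s$ if $\ell = 1$ and $y = \bar\xi^0$ if $\ell = 2$, and put $\iota = \{y,\cdot\}$. Since $\{\theta_0,y\} = \pm p_t$, we have the Cartan formula $[d_{\theta+\lambda\theta_0},\iota] = \pm\lambda\partial_t$. Setting all the coordinates of $\cM_0$ to zero is a chain map $r$ to $C(\cM)$. Define $\mathsf{H}F$ to be the coefficient of $\epsilon\lambda$ in $r\iota F^{\epsilon,\lambda}$. This is again a universal cochain, and $[d_\theta,\mathsf{H}]F$ is, up to sign, the coefficient of $\epsilon$ in $r\partial_t F^{\epsilon,0}$.

To first order in $\epsilon$, we have $F^{\epsilon,0} = F^{0,0} + \epsilon(mtF^{0,0} + F')$, where $F'$ collects the terms in which $t$ has been differentiated and does not depend on $t$. Moreover $rF^{0,0} = F$, because each component of a diagram contains a vertex. Thus $[d_\theta,\mathsf{H}] = \pm m$.
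\end{proof}

\begin{remark}
The variation of a universal cocycle with respect to $\aux$ is a cocycle that is linear in a tensor field. By the lemma it is exact. So the class that a universal cocycle defines on $\cM$ does not depend on $\aux$.
\end{remark}

\subsection{The ghost complex}

Let $\cO$ be the algebra of polynomials in the Taylor coefficients of $\theta$ at the origin, modulo the polynomials that vanish for every germ of a structure. We will not need generators for this ideal. It is preserved by changes of frame and by total derivatives. Put
\[ \Theta = \theta + c + u + \phi, \]
where $c$, $u$, $\phi$ are generic formal functions of degrees $\ell$, $\ell-1$, $\ell-2$, whose Taylor coefficients are free variables of degrees $1$, $2$, $3$. (For $\ell = 1$, $\phi = 0$.) These variables are the \emph{ghosts}. The equation
\begin{equation}\label{eq:mc}
\delta\Theta = -\tfrac12\{\Theta,\Theta\}
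\end{equation}
defines a differential on the algebra generated by $\cO$ and the ghosts. Indeed, $\{\theta,\theta\} = 0$, and $\delta\theta = -\{c,\theta\}$ is an infinitesimal change of frame.

Let $\cZ$ be the quotient of this dg algebra by the ghosts of order less than $2$. The $\g$-valued element $c_2$ is a connection in $\cZ$, with contractions $\iota_\zeta c_2 = \zeta$ for $\zeta \in \g$. Let $\cZ_K$ be the complex of stable $K$-basic elements.

\begin{prop}\label{prop:reduction}
There is a quasi-isomorphism of dg algebras $\R[\tau] \otimes \cZ_K \to \cC$, where $\tau$ is a free graded-commutative generator of degree $\ell+1$ that is closed and is sent to $\theta$.
\end{prop}
\begin{proof}
We construct a complex $\cB$ that is quasi-isomorphic to both sides. We describe it for fixed $(V,W)$. All the maps involved are given by formulas independent of the dimensions, so they restrict to stable elements.

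\emph{Step 1: the complex $\cB$.} Consider the algebra generated by $\xi$, $p$, the Taylor coefficients of $\Theta$, and the polynomial differential forms on $\cY$ (with $h^{-1}$ adjoined). Extend $\delta$ by zero on $\xi,p$ and by the de Rham differential on $\cY$. The Poisson bracket is defined on this algebra, with $\partial/\partial x^i$ acting as the total derivative. By \eqref{eq:mc},
\[ \bd = \delta + \{\Theta,\cdot\} \]
is a differential. Write $c\,\cdot$ for the action of $c$ as an infinitesimal change of frame, and put $\psi = \delta\aux + c\cdot\aux$. This is an odd tensor field, namely a variation of the auxiliary data. We have
\begin{equation}\label{eq:brst}
\begin{aligned}
\delta\aux &= -c\cdot\aux + \psi, & \delta\psi &= -c\cdot\psi - \{\theta,u\}\cdot\aux, \\
\delta u &= -c\cdot u - \{\theta,\phi\}, & \delta\phi &= -c\cdot\phi - \tfrac12\{u,u\}.
\end{aligned}
\end{equation}
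Take the coefficients of $\psi$ as generators in place of those of $\delta\aux$. The order $1$ coefficients $c^i(0)$ of $c$ generate translations, and they cancel between the two terms of $\bd$. So the other generators form a dg subalgebra
\[ \cJ = \cW \otimes \Omega(\cY). \]
Here $\cW$ is generated by $\xi$, $p$, and the coefficients of $\Theta$ other than $c^i(0)$, and $\Omega(\cY)$ is generated by the coefficients of $\aux$ and their images under $\bd$.

The contractions $\iota_\zeta c = \zeta$, which kill the other generators, make $\cJ$ a $\cG$-differential algebra. On the generators other than $c$, the Lie derivatives are given by change of frame. Let $\cB$ be the basic subcomplex. It consists of the cochains that depend naturally on $\theta$, $\aux$, and the tensor fields $\psi, u, \phi$.

\emph{Step 2: comparison with $\cC$.} Filter $\cB$ by the total cohomological degree of the factors $\psi, u, \phi$. The filtration is finite in each degree. By \eqref{eq:brst}, the differential on the associated graded complex is $d_\theta$. Lemma \ref{lem:fields} shows that setting $\psi, u, \phi$ to zero is a quasi-isomorphism from the stable part of $\cB$ to $\cC$.

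\emph{Step 3: normal frames.} By \eqref{eq:slice}, restriction to $\cN$ identifies $\cB$ with the $K$-basic part of $\cW \otimes \Omega(\cN)$. Explicitly, the Taylor coefficients of $\psi$ are exchanged for the differentials of the coordinates on $\cN$ and the coefficients of $c$ modulo $\mathfrak{k}$. This substitution is inverted, order by order, by the formulas for passing to a normal frame.

\emph{Step 4: change of generators.} For a list $\mathbf{z}$ of at least two coordinates, let $\widetilde\Theta_{\mathbf{z}} \in \cW$ be the derivative $\partial_{\mathbf{z}}\Theta$, evaluated at $(0,\xi,p)$ instead of at the origin. In
\[ \bd\widetilde\Theta_{\mathbf{z}} = \pm\bigl(-\tfrac12\partial_{\mathbf{z}}\{\Theta,\Theta\}\bigr) + \{\Theta,\partial_{\mathbf{z}}\Theta\}, \]
the terms involving the first derivatives of $\Theta$ cancel. So the $\widetilde\Theta_{\mathbf{z}}$ generate a copy of $\cZ$. Next, put $\tau = \theta - u - 2\phi$. It is obtained by applying to $\Theta$ the operator that multiplies a function of degree $j$ in $\xi,p$ by $j-\ell$. This operator is a derivation of the bracket, so \eqref{eq:mc} gives $\bd\tau = 0$.

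The ghosts of order less than $2$ in $\cW$ are, up to nonzero constants, the leading terms of $\tau$, $\bd\xi$, and $\bd p$. A triangular change of generators therefore gives
\[ \cW \otimes \Omega(\cN) = \R[\tau] \otimes \cZ \otimes \R[\xi,p,\bd\xi,\bd p] \otimes \Omega(\cN). \]
The last two factors are the de Rham algebras of linear representations of $K$. Contraction with their Euler vector field is a homotopy that preserves stable $K$-basic elements. Hence the inclusion of $\R[\tau] \otimes \cZ_K$ in the stable part of $\cB$ is a quasi-isomorphism.
\end{proof}

\begin{remark}\label{rmk:connection}
Let $\alpha_i$ be the Christoffel symbols of the Levi-Civita connection and of the connections on $E_\pm$. Then $c_2 + \alpha_i\{\theta,x^i\}$ is a $\g$-valued connection in $\cJ$, and the map to $\cC$ turns it into the pullback of those connections by the anchor. In a normal frame $\alpha_i(0) = 0$, so the connection of $\cZ$ differs from it by second derivatives of $\theta$, which form a tensor. Thus the Chern and Chern--Simons forms of the connection of $\cZ$ are sent to those of connections along $\cM$ on $TM$ and $E$. For $\ell = 1$, the tensor is $\nabla\pi$, and we obtain the basic connection of Example \ref{ex:secondary}.
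\end{remark}

\section{Diagrams and graphs}\label{sec:diagrams}

Let $\cQ$ be the quotient of $\cZ$ by the ghosts of order $2$. Writing $\Theta' = \Theta_3 + \Theta_4 + \cdots$, its differential is
\begin{equation}\label{eq:Q}
\delta\theta_2 = 0, \qquad \delta\Theta' = -\{\theta_2,\Theta'\} - \tfrac12\{\Theta',\Theta'\}.
\end{equation}
In this section we compute the cohomology of the complex $\cQ(\emptyset)$ of closed diagrams. To do so, we must study diagrams with legs. Only $G$-diagrams occur here.

We call the vertex $\theta_2$ \emph{light}. The vertex $\Theta_j$, $j \geq 3$, is \emph{heavy} and has \emph{weight} $j-2$. Its component $\Theta_{z_1\dots z_j}$ has degree $\ell+1-\sum|z_i|$. The differential preserves the total weight.

\subsection{Legs}

A diagram is \emph{reduced} if each of its connected components contains a heavy vertex. Reduced diagrams span a subcomplex $\cQ^{\red}(\Lambda)$. A connected diagram without heavy vertices is \emph{bare}. Since $\theta_2$ has no index of type $x$ and $\rho\rho^\top = 0$, the only nonzero bare diagrams are a single edge and a single light vertex. Each has two legs, is determined by their types, and is nonzero on $\cM_0$.

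Replacing $\Theta$ by $\Theta + \theta_0$ defines a map of dg algebras $r$ from the algebra $\cQ$ for the dimensions of $\cM \times \cM_0$ to the one for $\cM$. Since $\theta_0$ contributes no heavy vertices, we have the following rule.
\begin{equation}\label{eq:rule}
\parbox{0.85\textwidth}{If $F$ is reduced, then $r$ preserves the components of $F$ whose indices all belong to $\cM$, and kills the other components.}
\end{equation}

\begin{lemma}\label{lem:decomp}
There is a decomposition of complexes
\[ \cQ(\Lambda) = \bigoplus_\mu b_\mu \otimes \cQ^{\red}(\Lambda\setminus\mu), \]
where $\mu$ runs over the collections of disjoint pairs of legs that can be joined by bare diagrams, and $b_\mu$ is the product of those bare diagrams.
\end{lemma}
\begin{proof}
We only need to show that the sum is direct. Suppose that $\sum b_\mu \otimes F_\mu = 0$, and choose a maximal $\mu$ with $F_\mu \neq 0$. Take the product with one copy of $\cM_0$ for each pair in $\mu$. Place the indices of each pair in its own copy, so that its bare diagram is nonzero, and place all other indices in $\cM$. By \eqref{eq:rule}, only the terms indexed by collections containing $\mu$ survive. Hence $F_\mu = 0$, a contradiction.
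\end{proof}

\begin{lemma}\label{lem:legs}
If $\Lambda$ contains a leg of type $\xi$ or $p$, then $\cQ^{\red}(\Lambda)$ is acyclic.
\end{lemma}
\begin{proof}
Let $\eta$ be a quadratic function of degree $\ell-1$. Define a derivation $\kappa_\eta$ of $\cQ$, of degree $-1$, by $\kappa_\eta\theta_2 = 0$ and $\kappa_\eta\Theta' = \{\eta,\Theta'\}$. It vanishes on the coefficients of $\theta$ for degree reasons, so it is well-defined whatever the relations in $\cO$ may be. By \eqref{eq:Q},
\[ [\delta,\kappa_\eta]\Theta' = \{\theta_2,\{\eta,\Theta'\}\} + \{\eta,\{\theta_2,\Theta'\}\} = \{X,\Theta'\}, \qquad X = \{\theta_2,\eta\}. \]
Also $\{X,\theta_2\} = 0$, because $\{\theta_2,\theta_2\} = 0$. Thus $[\delta,\kappa_\eta]$ is the action of $X$, which is an element of $\g$ with coefficients linear in $\theta_2$. Since diagrams are equivariant, on a diagram this equals, up to sign, the action of $X$ on the legs.

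Let $F = (F_{z,\mathbf{z}})$ be reduced, where $z$ is the index of a leg of type $\xi$ or $p$ and $\mathbf{z}$ stands for the other indices. Choose a coordinate $y$ on $\cM_0$ such that $z_0 = \{\theta_0,y\}$ has the same type as $z$. For type $p$ take $y = s$ or $y = \bar\xi^0$, and for type $\xi$ take $y = t$. On $\cM \times \cM_0$, put $\eta = yz^\vee$ and define
\[ (\mathsf{H}F)_{z,\mathbf{z}} = r\bigl(\kappa_\eta F_{z_0,\mathbf{z}}\bigr). \]
This is again a combination of diagrams with legs $\Lambda$. After applying $r$, we have $X = z_0z^\vee \pm y\{\theta_2,z^\vee\}$. Its action on the first index of $F_{z_0,\mathbf{z}}$ gives $\pm F_{z,\mathbf{z}}$. Its action on the other indices gives components whose first index is still $z_0$, and these are killed by \eqref{eq:rule}. Therefore $[\delta,\mathsf{H}]F = \pm F$. Composing $\mathsf{H}$ with the projection onto the reduced summand of Lemma \ref{lem:decomp} gives a contracting homotopy.
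\end{proof}

We write $x^m$ for the list of $m$ legs of type $x$.

\subsection{Free models}

Let $A_0$ be generated by $\theta_2$, subject to $\{\theta_2,\theta_2\} = 0$, and by all the components $\Theta_{z_1\dots z_j}$ with $j \geq 3$, including those of negative degree, subject to no relations. Its differential is \eqref{eq:Q}. Sending the generators of negative degree to zero gives a surjection $A_0 \to \cQ$.

More generally, a \emph{free model} $A$ is obtained from $A_0$ by successively adjoining heavy vertices $Y = (Y_{z_1\dots z_m})$ of positive weight, all of whose components have negative degree, with
\begin{equation}\label{eq:Y}
\delta Y = -\theta_2\cdot Y + Z.
\end{equation}
Here $\theta_2$ acts on each index through the linear vector field $\{\theta_2,\cdot\}$, just as it does on $\Theta_j$ in \eqref{eq:Q}. The tensor $Z$ is a combination of reduced diagrams in the earlier vertices, has the same weight as $Y$, maps to zero in $\cQ$, and satisfies $\delta Z + \theta_2\cdot Z = 0$. The surjection to $\cQ$ extends to $A$ by $Y \mapsto 0$. We regard the diagrams of $A$ as formal symbols, with those containing $\rho\rho^\top$ set to zero. In particular, Lemma \ref{lem:decomp} holds for $A$.

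By a \emph{graph} in $A$ we mean a combination of diagrams obtained from heavy vertices alone by putting the Poisson tensor of $\cM$ on each edge, as in Example \ref{ex:graphs}. The next argument is modeled on Willwacher's comparison of directed and undirected graphs \cite{willwacher:grt}.

\begin{prop}\label{prop:free}
Let $A$ be a free model. If $\Lambda$ contains a leg of type $\xi$ or $p$, then $A^{\red}(\Lambda)$ is acyclic. There is a spectral sequence converging to the cohomology of $A^{\red}(x^m)$ whose first page is the span of the graphs with $m$ legs. For $A = A_0$, these graphs span a quasi-isomorphic subcomplex, whose differential splits a vertex into two that are at least trivalent.
\end{prop}
\begin{proof}
Write $\delta = \delta_0 + \delta_1$, where $\delta_0$ is the action of $-\theta_2$ on the indices of the heavy vertices. Give $\theta_2$ height $0$ and $\Theta_j$ height $2j-5$, and give each $Y$ a height greater than the total height of every diagram in the corresponding $Z$. Then $\delta_0$ preserves the total height and $\delta_1$ lowers it. The resulting filtration is exhaustive and bounded below, so its spectral sequence converges.

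A reduced diagram consists of heavy vertices, joined to each other and to the legs by chains of light vertices. The differential $\delta_0$ acts on each chain separately. So the complex is a sum of tensor products of one complex for each chain, modulo finite symmetry groups.

A chain between two heavy indices contains at most one light vertex. Labeling it by the types of those indices, its complex is
\[ \langle xp,\, px\rangle \to \langle xx\rangle \quad (\ell = 1), \qquad \langle xp,\, \xi\xi,\, px\rangle \to \langle x\xi,\, \xi x\rangle \quad (\ell = 2), \]
where the chains in the target are those with a light vertex. In both cases the map is onto, and its kernel is spanned by the Poisson tensor. A chain ending in a leg of type $x$ cannot contain a light vertex. A chain ending in a leg of type $\xi$ or $p$ contains zero or one, and $\delta_0$ maps the first possibility isomorphically to the second. This computes the first page. In $A_0$, the operator $\delta_1\Theta' = -\frac12\{\Theta',\Theta'\}$ sends a graph to the sum of its vertex splittings, which gives the last statement.
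\end{proof}

Let $I$ be the kernel of $A \to \cQ$. It inherits the decomposition of Lemma \ref{lem:decomp}. By Lemma \ref{lem:legs} and Proposition \ref{prop:free}, the complex $I^{\red}(\Lambda)$ is acyclic unless all the legs have type $x$. Let $\bar A$ be the quotient of $A$ by the ghosts, that is, by the generators of positive degree. Let $\bar I$ be the kernel of $\bar A \to \cO$.

\begin{prop}\label{prop:criterion}
Suppose that $H^k(I^{\red}(x^m)) = 0$ for all $m \geq 0$ and $k \leq 0$. Then $I(\Lambda)$ and $\bar I(\Lambda)$ are acyclic for all $\Lambda$.
\end{prop}
\begin{proof}
Bare diagrams have degree $0$. So the hypothesis and the preceding remarks give $H^k(I(\Lambda)) = 0$ for all $\Lambda$ and all $k \leq 0$. We use induction on the weight. Suppose that $\bar I(\Lambda)$ is acyclic in weights less than $w$ for all $\Lambda$, and consider the weight $w$ part of $I(\Lambda)$.

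Filter it by the total degree of the ghost vertices. The filtration is finite, since ghosts have positive weight. It is preserved by $\delta$, and the differential of a ghost lies in strictly higher filtration. The ghosts are free variables in both $A$ and $\cQ$, so they can be cut out of a diagram, leaving new legs. This identifies each graded piece that contains ghosts with a sum of direct summands of complexes $\bar I(\Lambda')$ in weights less than $w$. These pieces are acyclic, so $I(\Lambda) \to \bar I(\Lambda)$ is a quasi-isomorphism in weight $w$.

The source has no cohomology in degrees $k \leq 0$, and the target is concentrated in those degrees. Hence both are acyclic in weight $w$.
\end{proof}

\subsection{Closed diagrams}

For $\ell = 1$, we need a vanishing theorem for graph cohomology. Consider the complex of connected graphs with first Betti number $g \geq 2$ and $m$ labeled legs, with all vertices at least trivalent, oriented by an ordering of the edges. Chan, Galatius, and Payne \cite{cgp1, cgp2} proved that its cohomology on graphs with $e$ edges is dual to the top weight part of $H^{6g-6+2m-e}(\mathfrak{M}_{g,m};\R)$, where $\mathfrak{M}_{g,m}$ is the moduli space of curves. Harer \cite{harer} proved that the cohomology of $\mathfrak{M}_{g,m}$ vanishes above degree $4g-5$ if $m = 0$, and above degree $4g-4+m$ if $m > 0$. Since
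\[ 6g-6+2m-e = 4g-4+2m-(2v-e), \]
there is no graph cohomology with $2v-e \leq 0$. This also holds for $g \leq 1$, where $2v-e = v+1-g$ is always positive.

\begin{thm}\label{thm:closed}
For $\ell = 1$, the graphs give an isomorphism $\sym H(\GC) \cong H(\cQ(\emptyset))$. For $\ell = 2$, the cohomology of $\cQ(\emptyset)$ is concentrated in degree $0$, where it equals $\cA$.
\end{thm}
\begin{proof}
Let $\ell = 1$ and $A = A_0$. A graph with legs of type $x$ has degree $2v-e$. By Proposition \ref{prop:free} and the vanishing theorem, $H^k(A_0^{\red}(x^m)) = 0$ for $k \leq 0$ in every positive weight. In weight $0$, the only reduced diagram is the empty one, so $I^{\red}$ is zero there. Since $\cQ$ has nothing in negative degrees, $H^k(I^{\red}(x^m))$ injects into $H^k(A_0^{\red}(x^m))$ for $k \leq 0$. Thus Proposition \ref{prop:criterion} applies, and $A_0(\emptyset) \to \cQ(\emptyset)$ is a quasi-isomorphism. The claim follows from Proposition \ref{prop:free}.

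For $\ell = 2$, we construct a suitable free model by Tate's method of killing cocycles. Given a free model, let $Z_0 \in I^{\red}(x^m)$ be a nonzero cocycle of degree $k \leq 0$ and of some fixed weight, which is necessarily positive. Consider the sum of the complexes $I^{\red}(\Lambda)$ over all lists $\Lambda$ of length $m$, with the differential $\delta + \theta_2\,\cdot$. The action of $\theta_2$ changes a leg of type $x$ into one of type $\xi$, and a leg of type $\xi$ into one of type $p$. So the projection onto $I^{\red}(x^m)$ is a surjective chain map, and its kernel has a finite filtration with acyclic quotients. It follows that $Z_0$ lifts to a cocycle $Z$, whose component $Z_{z_1\dots z_m}$ has degree $k - \sum|z_i|$.

Adjoin a vertex $Y$ satisfying \eqref{eq:Y}. Its components have degrees $k-1-\sum|z_i| < 0$, as required, and $\delta Y_{x\dots x} = Z_0$. Do this for all such cocycles $Z_0$, repeat countably many times, and take the union. The result is a free model $A$ that satisfies the hypothesis of Proposition \ref{prop:criterion}. Hence $A(\emptyset) \to \cQ(\emptyset)$ is a quasi-isomorphism.

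Each edge of a graph lowers the degree by $2$. So the degree of a closed graph is a sum over its vertices, in which $\Theta_j$ contributes $3-j$ and the vertex $Y$ above contributes $k-1-m < 0$. Thus no closed graph has positive degree, and those of degree $0$ are the trivalent graphs in $\Theta_3$, which are cocycles. By Proposition \ref{prop:free}, the cohomology of $\cQ(\emptyset)$ is concentrated in degree $0$ and is spanned by their images. An element of degree $0$ in $\cQ$ involves only $\theta$, so these images are the functions $f_\Gamma$.
\end{proof}

For $\ell = 1$, the proof also shows that $\bar A_0(\Lambda)$ is a resolution of $\cO(\Lambda)$. The differentials of the generators of degree $-1$ are the Taylor coefficients of $-\frac12\{\theta,\theta\}$. Exactness in degree $0$ therefore gives the following.

\begin{cor}\label{cor:jacobi}
Suppose that a linear combination of diagrams in the partial derivatives of a bivector $\pi$ vanishes for all Poisson structures in all dimensions. Then it is a linear combination of diagrams that contain a partial derivative of $[\pi,\pi]$, of some order, as a factor.
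\end{cor}

\section{Characteristic classes}\label{sec:classes}

\subsection{Chern forms and Chern--Simons forms}

We now restore the ghosts of order $2$. Let $\gamma$ be the $\mathfrak{gl}(V)$-component of the connection $c_2$ in $\cZ$, let $\gamma_0$ be the skew-symmetric part of $\gamma$, and let $\gamma_+$ be the $\mathfrak{so}(W_+)$-component of $c_2$. By \eqref{eq:mc}, the curvature $R$ of $\gamma$ is, up to sign, the matrix product $\pi(0)u_2$ or $\rho(0)u_2$. We have the $K$-basic elements
\[ \ch_k = \tr R^k, \qquad \ch_{2k}^+ = \ch_{2k}(\gamma_+), \qquad \cs_k = \cs_k(\gamma_0,\gamma) \quad (k \text{ odd}). \]
The first two kinds are closed, and $\delta\,\cs_k = \ch_k$.

\begin{lemma}\label{lem:loops}
The closed diagrams in $\theta_2, u_2, \phi_2$ form a polynomial algebra. For $\ell = 2$, its generators are the $\ch_k$ with $k \geq 1$. For $\ell = 1$, they are the $\ch_k$ with $k$ even, and $\ch_k = 0$ for odd $k$.
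\end{lemma}
\begin{proof}
All three vertices are bivalent, so a connected closed diagram is a cycle. For $\ell = 1$, it alternates between the skew-symmetric matrix $\pi(0)$ and the symmetric matrix $u_2$. It is therefore some $\tr R^k$, and it vanishes for odd $k$.

For $\ell = 2$, the vertices $\theta_2, u_2, \phi_2$ have indices of types $(\xi,p)$, $(\xi,x)$, $(x,x)$. Each index of type $x$ is contracted with a $\theta_2$. In a nonzero diagram, no two copies of $\theta_2$ are adjacent, so the $\xi$-index of each $\theta_2$ is contracted with a $u_2$. Counting indices, we see that there is no $\phi_2$ and that the cycle alternates between $\theta_2$ and $u_2$.

For algebraic independence, take $\pi(0)$ invertible or $\rho(0)$ surjective. Then $R$ is a generic element of $\mathfrak{sp}(V)$ or $\mathfrak{gl}(V)$.
\end{proof}

Let $\mathsf{D}$ be the free graded-commutative algebra on the generators of Lemma \ref{lem:loops}, the $\cs_k$ with $k$ odd and, if $\ell = 2$, the $\ch^+_{2k}$. Its differential is $\delta\,\cs_k = \ch_k$, which is zero for $\ell = 1$. Let $\mathsf{F} = \sym\GC$ for $\ell = 1$ and $\mathsf{F} = \cA$ for $\ell = 2$.

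The Poisson tensor is invariant under every quadratic Hamiltonian. So the term $\{\Theta_2,\Theta'\}$ does not contribute to the differential of a closed graph in $\cZ$, and closed graphs define a chain map $\mathsf{F} \to \cZ_K$. For $\ell = 2$, the equation $\delta f_\Gamma = 0$ says that $f_\Gamma$ does not depend on the frame, and Proposition \ref{prop:reduction} shows that it is a cocycle.

\begin{prop}\label{prop:main}
The map $\mathsf{D} \otimes \mathsf{F} \to \cZ_K$ is a quasi-isomorphism.
\end{prop}
\begin{proof}
The differential of $\cZ_K$ preserves the weight and raises the number of vertices by one. For each weight and number of vertices, we may therefore work in a fixed large dimension.

Filter $\cZ_K$ by the total cohomological degree of the factors $u_2,\phi_2$, and filter $\mathsf{D}$ by placing $\ch_k$ in filtration $2k$ and the other generators in filtration $0$. These filtrations are finite in each degree. The graded complex associated to $\cZ_K$ is the relative Lie algebra complex of $(\g,K)$ with coefficients in the complex
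\[ N = \cQ \otimes \R[u_2,\phi_2]. \]
This is a complex of tensor representations, and in the stable range its $\g$-invariants and $G$-invariants agree. Nontrivial irreducible summands do not contribute to relative cohomology \cite{bw}, so the first page is $H(\g,K) \otimes H(N^G)$.

The algebra $H(\g,K)$ is the cohomology of the product of $U(n)/O(n)$ and a real Grassmannian \cite{bw}. In the stable range it is freely generated by the leading terms of the $\cs_k$, $k$ odd, and the $\ch^+_{2k}$.

To compute $H(N^G)$, cut the vertices $u_2,\phi_2$ out of a closed diagram. Their indices have types $x$ and $\xi$, so what remains has only legs of types $p$ and $\xi$. By Lemmas \ref{lem:decomp} and \ref{lem:legs}, the cohomology comes from the summands in which all of these legs lie on bare diagrams. Hence $H(N^G)$ is the tensor product of $H(\cQ(\emptyset))$ with the algebra in Lemma \ref{lem:loops}. By Theorem \ref{thm:closed}, our map is an isomorphism on first pages.
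\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
For $\ell = 1$, the differential of $\mathsf{D}$ vanishes. Propositions \ref{prop:reduction} and \ref{prop:main} give
\[ H(\cC) \cong \R[\tau] \otimes \mathsf{D} \otimes \sym H(\GC), \]
and Remark \ref{rmk:connection} identifies the generators of $\mathsf{D}$. For a flat metric, changes of normal frame are Euclidean motions. The map to $\cC$ then sends the components of $\Theta'$ to the corresponding derivatives of $\theta$, so it sends a graph $\Gamma$ to $f_\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:courant}]
For $\ell = 2$, the generators $\cs_k$ cancel the $\ch_k$ with $k$ odd, so $H(\mathsf{D}) = \R[\ch_{2k},\ch^+_{2k}]$. Part (1) follows from Propositions \ref{prop:reduction} and \ref{prop:main} and Remark \ref{rmk:connection}. Here we use that the Chern forms of two universally defined connections differ by the differential of a universal cochain.

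For (2), consider a point near which the anchor has constant rank. By the splitting theorem \cite{bblm}, $E$ is locally the product of a standard Courant algebroid and one with zero anchor. In a product frame, the only nonzero third derivatives of $\theta$ at the point are the structure constants of a quadratic Lie algebra $\mathfrak{q}$. So every $f \in \cA$ takes the value $f(\mathfrak{q})$ there. Since such points are dense, (2) follows.

For (3), write a nonzero class as $\sum f_i m_i$, where $f_i \in \cA$ and the $m_i$ are distinct monomials in the generators. By (2), there is a quadratic Lie algebra $\mathfrak{q}$ for which some $f_i(\mathfrak{q})$ is nonzero. Given a closed $3$-form $H$ on a manifold $M$ and a flat pseudo-Euclidean vector bundle $B = B_+ \oplus B_-$, consider the transitive Courant algebroid
\[ E = (TM \oplus T^*M)_H \oplus B \oplus \mathfrak{q}, \]
where flat sections of $B$ are central and $\mathfrak{q}$ is a constant factor. Then $f_i(E) = f_i(\mathfrak{q})$. Setting the coordinates on $B$ and $\mathfrak{q}$ to zero is a chain map to the standard complex of $(TM \oplus T^*M)_H$, whose cohomology is that of $M$ \cite{roytenberg, csx}. It sends $[T]$ to a nonzero multiple of $[H]$, and it sends $\ch_{2k}(E_+)$ to $\ch_{2k}(TM) + \ch_{2k}(B_+)$. So it suffices to make $[H]$, $\ch_{2k}(TM)$, and $\ch_{2k}(B_+)$ independent up to any given degree.

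Take $M = M_1 \times M_2 \times M_3$. Let $M_1$ be a compact quotient of the symmetric space of $O(W)$, which exists by \cite{borel}, and let $B$ be the flat bundle with fiber $W$. Invariant forms inject into the cohomology of $M_1$, so for large $W_\pm$ the classes $\ch_{2k}(B_+)$ are independent in the given range. Let $M_2$ be a product of many complex projective spaces of large dimension, so that the $\ch_{2k}(TM_2)$ are independent in that range. Finally, let $M_3$ be the $3$-torus and $H$ its volume form.
\end{proof}

\subsection{Affine formulas}

In \cite{kontsevich:conjecture}, Poisson cocycles are written in affine coordinates, without auxiliary data. Let $\cC^{\aff}$ be the complex of closed $G$-diagrams in $p$ and the partial derivatives of $\pi$. By Corollary \ref{cor:jacobi}, it makes no difference whether we divide by the consequences of the Jacobi identity or by all the identities that Poisson structures satisfy.

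\begin{prop}
The algebra $H(\cC^{\aff})$ is freely generated by $[\pi]$, one class in each degree $4k-3$, and the image of $H(\GC)$ under $\Gamma \mapsto f_\Gamma$. This last map is injective.
\end{prop}
\begin{proof}
Consider the stable $G$-invariant part of the algebra generated by $p$ and all the Taylor coefficients of $\Theta$, with the differential $\bd$. The proof of Lemma \ref{lem:fields} applies to affine formulas. Taking $c$ and $u$ as the fields, we see that this complex is quasi-isomorphic to $\cC^{\aff}$.

The complex equals $(\cW \otimes \R[\nu])^G$, where the odd generators $\nu^i = \{\Theta,x^i\}$ are closed. The Cartan formula shows that $\g$ acts trivially on $H(\cW)$, so only the constants in $\R[\nu]$ contribute. As in Step 4 of Proposition \ref{prop:reduction}, the cohomology is then $\R[\tau] \otimes H(\cZ^G)$.

The proof of Proposition \ref{prop:main} applies to $\cZ^G$, with $H(\g,K)$ replaced by $H(\g)$. This is generated by the leading terms of the forms $\cs_k(0,\gamma)$ for all $k \geq 1$. Those with $k$ even cancel the classes $\ch_k$, and those with $k$ odd survive.
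\end{proof}

\section{Dirac structures}\label{sec:dirac}

We end by considering what these results say about a Dirac structure $L \subset E$. Restriction of cochains gives a map $H(E) \to H(L)$. Cueca and Mehta \cite{cm} used it to define relative characteristic classes, as the differences between the secondary classes of $L$ and the restrictions of those of $E$. Their aim was to obtain information about the position of $L$ in $E$.

By Proposition \ref{prop:cm}, the relative classes are just the secondary classes of the Lie algebroid $L$. Theorem \ref{thm:courant} also describes the restriction of every other universal class of $E$. The cocycle $T$ restricts to zero, and $E_+$ is isomorphic to $L$ as a vector bundle. So the restriction is a polynomial in the Pontryagin classes of $TM$ and $L$, with coefficients in $\cA$.

The graph classes of Theorem \ref{thm:poisson} are of a different kind. Let $L \subset TM \oplus T^*M$ be the graph of a Poisson structure. Replacing $\pi$ by $\lambda\pi$ gives an isomorphic Lie algebroid, and an intrinsic class of degree $k$ is multiplied by $\lambda^k$. The class of a connected graph cocycle with first Betti number $g \geq 2$ is instead multiplied by $\lambda^{k+g-1}$. Wherever it is nonzero, it therefore depends on more than the Lie algebroid $L$.

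This leaves one question that we have not settled. Theorem \ref{thm:poisson} shows that a nonzero graph class has no universal primitive, but it does not exclude primitives that depend on $\pi$ in a nonpolynomial way. We do not know whether every nonzero graph class is nonzero on some individual Poisson manifold, which would be the analogue of part (3) of Theorem \ref{thm:courant}.

\end{document}
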